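# Finite simple groups and the classification of distance-transitive digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distance-transitive digraphs were introduced by Lam in 1980. Work of Damerell, of Bannai, Cameron and Kahn, and of Leonard and Nomura reduced their classification to the girths 4, 6 and 8. We settle these cases. It follows that a finite digraph is distance-transitive if and only if it is a blow-up of a directed cycle or of a Paley tournament.

**Key words:** distance-transitive digraph, primitive group, self-paired suborbit, Weyl group, group factorisation.

**Mathematics Subject Classification:** 20B25, 05C25, 05E30.

## 1. Introduction

Our digraphs are finite and strongly connected, with no loops and no pairs of opposite arcs. We write $x\to y$ for an arc and $d(x,y)$ for the length of a shortest directed path from $x$ to $y$. The *girth* $g\geq 3$ is the length of a shortest directed cycle. A digraph $\Gamma$ is *distance-transitive* if, for each $i$, the group $\mathrm{Aut}(\Gamma)$ is transitive on the ordered pairs $(x,y)$ with $d(x,y)=i$.

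Directed cycles are distance-transitive. So are the *Paley tournaments*, which have vertex set $\mathbb F_q$ with $q\equiv3\pmod4$, and in which $x\to y$ when $y-x$ is a non-zero square. The same holds for their *blow-ups* $\Sigma[r]$, obtained by replacing each vertex of $\Sigma$ by $r\geq1$ independent copies.

The study of distance-transitive digraphs began with Lam [17]. Damerell [10] reduced their classification to the *short* digraphs, those of diameter $g-1$. Bannai, Cameron and Kahn [2] settled odd girth. Leonard and Nomura [18] proved that a short digraph other than a directed cycle has $g\leq8$. These results leave $g\in\{4,6,8\}$. Distance-regularity alone does not exclude these cases, since infinitely many short distance-regular digraphs have girth 4 [12, 20]. More recent work studies related symmetry conditions and special families [14, 15].

We complete the classification.

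**Theorem 1.1.** *A digraph is distance-transitive if and only if it is isomorphic to $\Sigma[r]$, where $r\geq1$ and $\Sigma$ is a directed cycle or a Paley tournament.*

Our treatment of parabolic stabilisers (Lemma 3.4) draws on Chen and Yin's work [6] on vertex-primitive $s$-arc-transitive digraphs. Like us, they turn a transitivity hypothesis into a group factorisation, which is tested against [19]. For parabolic stabilisers, they read off the pairing of suborbits from double cosets in the Weyl group.

In our problem exactly one non-trivial suborbit is self-paired. For classical groups, this makes the orbits of the stabiliser $H$ on flags depend on a single character of the Weyl group. In large rank we obtain a factorisation $G=HP$ with $P$ parabolic. The other groups are handled by counting involutions.

Testing multiplicity-free characters against actions on flags goes back to Inglis, Liebeck and Saxl [13]. Our reduction to almost simple groups parallels the one for undirected graphs in [22]. The proof uses the classification of finite simple groups and published tables of maximal subgroups and permutation characters.

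## 2. Preliminary

Group names follow [8]. For a group of Lie type over $\mathbb F_q$ we write $q=p^f$ with $p$ prime. The number of involutions in a group $X$ is $i(X)$. A suborbit $y^{G_x}$ is *self-paired* if some element of $G$ interchanges $x$ and $y$.

### 2.1. Graph-theoretic results

**Lemma 2.1** ([10, 18]). *A distance-transitive digraph is a blow-up of a short distance-transitive digraph. A short distance-transitive digraph of valency at least $2$ has girth at most $8$.*

Let $\Gamma$ be short and distance-transitive. Put $\Gamma_i(x)=\{y:d(x,y)=i\}$ and $k_i=|\Gamma_i(x)|$, and let $A_i$ be the distance-$i$ matrix. Write $k=k_1$ and $A=A_1$. A shortest cycle shows that $A_i^{\mathsf T}=A_{g-i}$ for $0<i<g$. Each $A_i$ is a polynomial in $A$, so these matrices commute.

For $d(x,y)=i$, let $c_i$ be the number of in-neighbours of $y$ in $\Gamma_{i-1}(x)$, and let $\mu_i$ be the number of common out-neighbours of $x$ and $y$. Put $a=\mu_1=\mu_{g-1}$. Then
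$$A^2=aA+c_2A_2,\qquad AA^{\mathsf T}=kI+\sum_{i=1}^{g-1}\mu_iA_i .$$
Taking row sums, and computing the trace of $A^2(A^{\mathsf T})^2$ in two ways, gives
$$k^2=ak+c_2k_2=k+\sum\mu_ik_i,\qquad a^2k+c_2^2k_2=k^2+\sum\mu_i^2k_i. \tag{2.1}$$

Moving $x$ one step along a geodesic shows that $c_i\leq c_{i+1}$. For $1\leq i\leq g-2$, a vertex of $\Gamma_i(x)$ has $c_{g-i}$ out-neighbours in $\Gamma_{i+1}(x)$. Hence
$$k_ic_{g-i}=k_{i+1}c_{i+1},\qquad c_{g-1}=k-a. \tag{2.2}$$

The next lemma is largely known (compare [10, 18]), but we include a proof.

**Lemma 2.2.** *If $k\geq2$ and $g\geq4$, then $k_1<k_2\leq\dots\leq k_{\lfloor g/2\rfloor}$ and $\mathrm{Aut}(\Gamma)$ is primitive.*

*Proof.* We first show that $a\geq1$. Suppose that $a=0$, and let $2\leq j\leq g-2$. Let $\nu$ be the number of out-neighbours in $\Gamma_2(x)$ of a vertex of $\Gamma_{j+1}(x)$. Comparing coefficients of $A_{j+1}$ in $A^2A^{\mathsf T}=A(AA^{\mathsf T})$ gives $c_2\nu\geq\mu_jc_{j+1}$.

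Exactly $k_{j+1}c_{j+1}$ arcs leave $\Gamma_0(x)\cup\dots\cup\Gamma_j(x)$. Equally many enter it, and these number at least $k_{j+1}\nu+k$. So $\nu<c_{j+1}$, and $\mu_j\leq c_2-1$. Now (2.1) gives $c_2k^2\leq k^2+(c_2-1)k(k-1)$. Thus $c_2=1$, every $\mu_i$ vanishes, and $k=1$, a contradiction.

By (2.2), $k_1\leq\dots\leq k_{\lfloor g/2\rfloor}$. Suppose that $k_1=k_2$. Then $c_2=\dots=c_{g-1}=k-a$. Hence $k_i=k$ and $\mu_i\leq a$ for $0<i<g$. By (2.1),
$$a^2+(k-a)^2\leq k+a(k-1),$$
so $k\leq2a+1$. The digraph induced on $\Gamma_1(x)$ has $k$ vertices and out-degree $a\geq1$. It is therefore a tournament containing a directed triangle, contrary to $g\geq4$.

A non-trivial invariant equivalence relation contains all pairs at some distance $i$ with $1\leq i\leq g/2$. Take a cycle $z_0\to\dots\to z_{g-1}\to z_0$ and a vertex $y$ with $z_0\to y\to z_1$. Then $d(y,z_{i+1})$ is $i$ or $i+1$. In the first case $d(y,z_{i+1})=d(z_1,z_{i+1})=i$. In the second, $d(z_0,z_i)=d(y,z_i)=i$. Either way two adjacent vertices are equivalent, so the relation is universal. ∎

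### 2.2. Geometric results

The following fact about maximal arcs is classical.

**Lemma 2.3.** *Let $Y$ be a non-empty set of points of $\mathrm{PG}(r,Q)$, $r\geq2$, meeting every line in $0$ or $e$ points, where $1<e<Q$. Then $r=2$, and each point outside $Y$ lies on exactly $u=Q+1-Q/e$ lines meeting $Y$. Moreover, $u$ is coprime to $Q$ and $Q/2+1\leq u\leq Q$.*

*Proof.* A plane meeting $Y$ contains $1+(e-1)(Q+1)=eu$ points of $Y$. Counting from a point of the plane outside $Y$ shows that $u$ is an integer with the stated meaning. So $e\mid Q$, which gives the assertions about $u$, and also $u>e$.

A solid containing this plane has $eu+(e-1)Q^2$ points of $Y$. They are partitioned by the planes through a line missing $Y$. Hence $u\mid e-1$, which is impossible. ∎

Call the stabiliser of a non-singular point of a unitary or orthogonal space a subgroup of *type $N_1$*. We include the subgroups $\mathrm O^\pm_{2r}(q)<\mathrm{Sp}_{2r}(q)$ for even $q$. *Type $N_2$* means the stabiliser of a non-degenerate 2-space in an orthogonal space of even dimension at least 6.

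**Lemma 2.4.** *Let the simple group $T$ act on the cosets of $H_0$. All suborbits are self-paired in the following cases:*

(a) *$H_0$ has type $N_1$, the dimension being at least $3$ in the unitary case and at least $5$ in the orthogonal case;*

(b) *$(T,H_0)$ is $(G_2(q),\mathrm{SL}_3^\pm(q).2)$, $(\Omega_7(q),G_2(q))$ with $q$ odd, or $(\mathrm{Sp}_6(q),G_2(q))$ with $q$ even.*

*If $H_0$ is the stabiliser of type $N_2$ of $U$, then $T$ interchanges $U$ with subspaces $U',U''$ satisfying $\dim(U\cap U')=1$ and $U\cap U''=0$.*

*Proof.* (a) Witt's lemma gives an isometry interchanging two given points of the orbit. Its determinant, spinor norm or Dickson invariant can be corrected on their orthogonal complement.

The one exception is a degenerate span in unitary dimension 3. There the points are $\langle v\rangle$ and $\langle v+w\rangle$, with $w\in v^\perp$ singular. They are interchanged by the negative of the reflection in $v+w/2$ if $q$ is odd, and by a unipotent element if $q$ is even. Finally, two quadratic forms of the same type and polarisation are interchanged by a symplectic transvection.

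(b) These actions are restrictions of actions in (a), of $\Omega_7(q)$ in the first case and of $\mathrm{P\Omega}_8^+(q)$ in the other two. The group $G_2(q)$ is transitive on the non-zero vectors of each norm in its module of dimension 7 ($q$ odd), and on the non-zero vectors of its module of dimension 6 ($q$ even). For even $q$ it is also transitive on the quadratic forms of each type. So in the last two cases the suborbits do not split.

In the first case, $\mathrm{SL}_3^\pm(q)$ is transitive on the vectors of each non-zero norm in its orthogonal 6-space. The singular vectors give one suborbit for $\mathrm{SU}_3(q).2$. For $\mathrm{SL}_3(q).2$ they give two, of different lengths $2(q^3-1)$ and $(q^2-1)(q^3-1)$. The assertion follows from (a).

For type $N_2$, let $U'$ be the image of $U$ under the reflection in a non-singular vector $w\notin U\cup U^\perp$. Let $U''\leq U^\perp$ be isometric to $U$. The interchanging isometries can be corrected on $\langle U,w\rangle^\perp$ and on $U$, respectively. ∎

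## 3. Proof of Theorem 1.1

We shall show that the following situation is impossible.

**Hypothesis 3.1.** $\Gamma$ is a short distance-transitive digraph on $n$ vertices, with valency at least 2 and girth $g\geq4$. We put $G=\mathrm{Aut}(\Gamma)$ and $H=G_x$ for a vertex $x$.

**Lemma 3.2.** *Under Hypothesis 3.1, $g=2m$ is even, $\Gamma_m(x)$ is the only non-trivial self-paired suborbit, and $G$ is almost simple.*

*Proof.* By Lemma 2.2, $G$ is primitive. Suppose that it is affine in characteristic $p$, with $x=0$, and put $S=\Gamma_1(0)$. Each $\lambda S$ with $\lambda\in\mathbb F_p^*$ is an $H$-orbit, and $-S\neq S$. Take the least positive integer $\lambda<p$ with $\lambda S\neq S$. Since $\lambda s=(\lambda-1)s+s$, we get $\lambda S=\Gamma_2(0)$. This contradicts $k_1<k_2$.

Thus $G$ is insoluble and has even order, so some non-trivial suborbit is self-paired. As $\Gamma_i(x)$ is paired with $\Gamma_{g-i}(x)$, the first two assertions follow.

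Suppose that $G$ is not almost simple. The O'Nan–Scott theorem [11] leaves two possibilities.

In the first, $G\leq\mathrm{Sym}(\Delta)\wr S_\ell$ acts on $\Delta^\ell$ with $\ell\geq2$, and $G$ contains $M^\ell$ for a transitive group $M$ of even order. For a suitable involution $t\in M$, the elements $(t,1,\dots,1)$ and $(t,t,1,\dots,1)$ give self-paired suborbits at Hamming distances 1 and 2.

In the second, $G$ has socle $T^\ell$ acting on the cosets of a diagonal subgroup. For every real element $h\in T$, the coset of $(h,1,\dots,1)$ lies in a self-paired suborbit, and this suborbit determines the order of $h$. The simple group $T$ has involutions and, by the Baer–Suzuki theorem, non-trivial real elements of odd order.

Both possibilities give two non-trivial self-paired suborbits, a contradiction. ∎

From now on let $T=\mathrm{Soc}(G)$, $H_0=H\cap T$ and $\kappa=k_m$. Let $\pi$ be the permutation character of $G$, and let $C$ denote a non-empty $G$-invariant set of involutions of $T$.

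**Lemma 3.3.** *Under Hypothesis 3.1 the following hold.*

(a) *$\kappa$ divides $|H|$, $n\leq7\kappa+1$, and $\kappa$ is odd if $n$ is even.*

(b) *If $t\in G\setminus H$ and $t^2\in H$, then $\kappa=|H:H\cap H^t|$.*

(c) *$\kappa$ divides $|C\setminus H|$, and $0<|C\setminus H|\leq|H|$.*

(d) *$\pi$ is multiplicity-free and has exactly one non-trivial real constituent.*

(e) *$T$ has rank at least $4$ and has a suborbit that is not self-paired. At most one non-trivial subdegree of $T$ occurs exactly once.*

*Proof.* We have $n=1+\kappa+2(k_1+\dots+k_{m-1})$, so Lemmas 2.1 and 2.2 give (a). An element $t$ as in (b) interchanges $x$ and $x^t$, so $x^t\in\Gamma_m(x)$.

Each vertex of $\Gamma_m(x)$ is the image of $x$ under the same number of elements of $C$. This number is at most $|H|/\kappa$, and $C\not\subseteq H$ since $H$ is core-free. This proves (c).

The $A_i$ span the commuting algebra of $G$, which is therefore commutative. Transposition permutes both the $A_i$ and the primitive idempotents. Comparing traces gives (d).

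For (e), a $T$-suborbit whose length is not repeated is self-paired and $H$-invariant. If it is non-trivial, it equals $\Gamma_m(x)$. The other assertions of (e) are immediate. ∎

In particular,
$$i(T)\leq|H|+i(H_0), \tag{3.1}$$
$$n\leq7|C|+1. \tag{3.2}$$
Lemma 3.3(e) excludes the actions in Lemma 2.4(a),(b). The last part of Lemma 2.4 excludes type $N_2$, because $G$ preserves dimensions of intersections.

Groups of Lie type that are isomorphic to alternating groups are postponed to Subsection 3.4.

### 3.1. Parabolic subgroups and the Weyl group

**Lemma 3.4.** *Under Hypothesis 3.1, $H_0$ is not a parabolic subgroup of $T$.*

*Proof.* Suppose that $H_0=P_J$. The $T$-suborbits correspond to the double cosets $W_JwW_J$ of the Weyl group $W$. The length of the shortest element of a double coset is constant on $H$-orbits.

A simple reflection $s\notin W_J$ and the longest element $w_0$ are involutions, so both give self-paired suborbits. Hence the shortest element of $W_Jw_0W_J$ has length 1. This element lies above every shortest double coset representative in the Bruhat order. Thus $T$ has rank 2, a contradiction.

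For $T={}^2F_4(2)'$, the two actions of this kind have unrepeated subdegrees $10,80$ and $12,96$, contrary to Lemma 3.3(e). ∎

In the rest of this subsection, $T$ is one of the following:

- $L_d(q)$ with $d\geq3$;
- the group of a polar space of rank $r\geq3$, other than $\mathrm{P\Omega}_6^+(q)$ and $\mathrm{P\Omega}_8^+(q)$.

Put $G_1=G\cap\mathrm{P\Gamma L}_d(q)$ in the linear case and $G_1=G$ otherwise, and let $H_1=H\cap G_1$. Let $W$ be the Weyl group of $G_1$. It is $S_d$ or $W(B_r)$, except that it is $W(D_r)$ if $T$ has plus type and $G$ fixes both families of generators (maximal singular subspaces).

**Lemma 3.5.** *There is a character $\varphi$ of $W$, either zero or non-trivial and irreducible, such that $H_1$ has exactly $1+\langle\varphi,1_{W_J}^W\rangle$ orbits on the flags of cotype $J$, for every $J$.*

*Proof.* The constituents $\chi_\varphi$ of $G_1$ on maximal flags are indexed by $\varphi\in\mathrm{Irr}(W)$. The multiplicity of $\chi_\varphi$ on flags of cotype $J$ is $\langle\varphi,1_{W_J}^W\rangle$ [9]. The $\chi_\varphi$ are real, since the Hecke algebra of $W$ splits over $\mathbb R$. If $G=G_1$, the result now follows from Lemma 3.3(d).

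Suppose that $G\neq G_1$. A duality acts on the Hecke algebra as conjugation by the matrix of the opposition relation, and commutes with that matrix. So the eigenspaces of this real symmetric matrix within the $\chi_\varphi$-component are homogeneous $G$-modules. They are closed under complex conjugation. Hence both extensions of $\chi_\varphi$ to $G$ are real, and Lemma 3.3(d) applies again. ∎

**Lemma 3.6.** *Suppose also that $T$ is not $L_3(q)$, $U_6(2)$ or $U_7(2)$. Then $H_1$ is transitive on points or, in the polar case, on a $G$-orbit of generators.*

*Proof.* Suppose not. We claim that $\varphi$ is the reflection character. This is clear for $S_d$. In the polar case, the action of $W$ on points has two non-trivial constituents. One is the reflection character, and the other is trivial on the subgroup of sign changes. That subgroup is transitive on generators, so the second constituent does not occur on generators. This proves the claim.

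By Lemma 3.5, $H_1$ has two orbits $X,Y$ on points, two on lines, and three on point–line flags. Call a subspace *mixed* if it meets both $X$ and $Y$. A mixed orbit of lines accounts for at least two orbits of flags, so exactly one orbit of lines is mixed. Choose notation so that the other lines lie in $X$.

Every line then meets $Y$ in $0$ or $e$ points, for a fixed $e$ with $1\leq e\leq Q$. Here $Q+1$ is the size of a line. In the polar case, the same count shows that some generators lie in $X$.

*Case 1: $T$ is linear.* Lemma 2.3 gives $e\in\{1,Q\}$, so $Y$ is a point or $X$ is a hyperplane. If $G=G_1$, this contradicts Lemma 3.4. Otherwise $H_1$ fixes both a point and a hyperplane, and so has at least three orbits on points.

*Case 2: $T$ is polar and $e=1$.* Now $Y$ is a coclique and a cell of an equitable 2-partition of the strongly regular collinearity graph. So $Y$ attains Hoffman's bound and meets every generator. This is a contradiction.

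*Case 3: $T$ is polar and $e=Q$.* Now $X$ is a geometric hyperplane. By [7], it is a hyperplane section or, for symplectic groups in characteristic 2, a quadric. Hence $H_0$ is parabolic or of type $N_1$, and both have been excluded.

*Case 4: $T$ is polar and $1<e<Q$.* Lemma 2.3 gives $r=3$. The lines and planes through a point of $X$ form a generalised quadrangle of order
$$(Q,\tau)\in\{(q,q),\ (q,q^2),\ (q^2,q),\ (q^2,q^3)\}.$$
Each mixed plane of the quadrangle contains $u$ of its mixed lines, with $u$ as in Lemma 2.3. Each unmixed line lies in the same number $v\geq1$ of unmixed planes.

Let $N$ be the incidence matrix of the quadrangle. The quotient of $NN^{\mathsf T}$ on unmixed and mixed lines has trace
$$v(Q+1)+(\tau+1-v)(Q+1-u)+(\tau+1)u=(Q+1)(\tau+1)+uv.$$
The non-principal eigenvalues of $NN^{\mathsf T}$ are $0$ and $Q+\tau$, so $uv=Q+\tau$. As $u$ is coprime to $p$, it divides $2$ or $q+1$. Together with $3\leq Q/2+1\leq u\leq Q$, this forces $Q=q^2=4$. Thus $T$ is $U_6(2)$ or $U_7(2)$, contrary to assumption. ∎

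### 3.2. Classical groups

**Lemma 3.7.** *Under Hypothesis 3.1, $T$ is none of the groups covered by Lemma 3.6.*

*Proof.* Lemma 3.6 gives a factorisation $G_1=H_1P$, where $P$ stabilises a point or a generator. We apply the classification of maximal factorisations [19, Theorem A].

Two situations involve a subgroup of index two.

- In the linear case, $H_1$ lies in a field extension subgroup or a symplectic subgroup. Members of the other Aschbacher classes are intransitive on points, and members of class $\mathcal S$ lie in no such subgroup. So $H$ itself has one of these two types.
- Suppose that $G$ interchanges two families of generators and $H$ is transitive on generators. The subgroup of $H$ fixing both families stabilises a subspace of dimension at most 2. So $H$ is reducible, and transitivity forces type $N_1$ or $N_2$.

After removing the cases in Lemma 2.4, we are left with:

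1. $T=L_d(q)$, $d\geq5$, and $H$ has type $\mathrm{Sp}_d(q)$ or $\mathrm{GL}_{d/b}(q^b)$ with $b$ prime. (For $d=4$ these are of types $N_1$ and $N_2$ in $\mathrm{P\Omega}_6^+(q)$.)
2. $T=\mathrm{PSp}_{2r}(q)$ and $H$ has type $\mathrm{Sp}_{2r/b}(q^b)$ with $b$ prime.
3. $T=\mathrm{P\Omega}^\pm_{2r}(q)$, $r\geq5$, and $H$ has type $\mathrm{GU}_r(q)$.
4. $(T,H_0)$ is $(\mathrm{PSp}_6(3),L_2(13))$, $(U_9(2),J_3)$ or $(\Omega_{10}^-(2),A_{12})$; or $T=\Omega_7(3)$ and $H_0$ is $S_9$, $\mathrm{Sp}_6(2)$ or $2^6{:}A_7$.

In (1), suppose first that $H$ is symplectic or $b=2$. Then $H_1$ is intransitive on lines, so $\varphi$ corresponds to the partition $(d-2,2)$. Thus $H_1$ has $1+d(d-3)/2$ orbits on complete flags $(V_i)$.

However, the dimensions of the spaces $V_i\cap V_j^\perp$, respectively $V_i+\mathbb F_{q^2}V_j$, are invariants of a flag. Bases adapted to the perfect matchings of $\{1,\dots,d\}$ give $(d-1)(d-3)\cdots1$ different systems of invariants. This is too many for $d\geq6$.

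For the rest of (1)–(3), let $C$ consist of the long root elements if $q$ is even. If $q$ is odd, let $C$ be a class of involutions with a 2-dimensional $(-1)$-eigenspace. The following bounds contradict (3.2).

| Case | $n$ exceeds | $\lvert C\rvert$ is below ($q$ even; $q$ odd) |
|---|---|---|
| (1), $b\geq3$ | $q^{d^2(1-1/b)}/(4b)$ | $2q^{2d-2}$; $\ 2q^{4d-8}$ |
| (2) | $q^{2r^2(1-1/b)}/(2b)$ | $q^{2r}$; $\ \frac98q^{4r-4}$ |
| (3) | $q^{r(r-1)}/4$ | $2q^{4r-6}$; $\ q^{4r-4}$ |

In (4), the groups $\mathrm{PSp}_6(3)$, $U_9(2)$ and $\Omega_7(3)$ have classes $C$ of sizes $7371$, $43605$ and $351$, and (3.2) fails. In $\Omega_{10}^-(2)$, none of the $19635$ long root elements lies in $A_{12}$. Hence $\kappa$ divides $\gcd(19635,12!)=1155$, whereas $n=104448$. ∎

**Lemma 3.8.** *Under Hypothesis 3.1, $T$ is not classical.*

*Proof.* The maximal subgroups of the remaining classical groups, including novelties, are listed in [3, Chapter 8].

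Let $T=L_3(q)$ with $q\geq3$. By Lemma 3.5, $H_1$ has at most three orbits on point–line flags. Suppose that $H_1$ preserves a triangle, subplane, unital or conic, or the union of a line and a point off it. Such a set meets lines in two different numbers of points, both strictly between $0$ and $q+1$. This gives four orbits on flags.

For the other non-parabolic subgroups, (3.1) and $i(T)\geq(q^2-1)(q^2+q+1)$ leave only $A_6<L_3(4)$. This action has rank 3, as does every primitive action of $U_4(2)\cong\mathrm{PSp}_4(3)$.

For the other groups we apply (3.1) or (3.2), according as Table 1 gives $i(T)$ or $|C|$. The last column contains every non-parabolic $H_0$ that can satisfy the inequality. For odd $q$, the sign $\epsilon$ is defined by $q\equiv\epsilon\pmod4$. In the last row, $j=3$ if $G$ induces triality and $j=1$ otherwise. Types $N_1$ and $N_2$ refer to any natural module of $T$, including those given by exceptional isomorphisms and triality.

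**Table 1.** Classical groups of small rank

| $T$ | Count ($q$ even; $q$ odd) | Remaining $H_0$ |
|---|---|---|
| $L_2(q)$, $q\geq7$, $q\neq9$ | $i=q^2-1$; $\ i=q(q+\epsilon)/2$ | $S_4,D_8$ ($q=7$); $D_{18}$ ($q=8$); $A_5$ ($q=11,16$) |
| $U_3(q)$, $q\geq3$ | $i=(q^3+1)(q-1)$; $\ i=q^2(q^2-q+1)$ | $N_1$; $L_2(7),\,4^2{:}S_3$ ($q=3$); $5^2{:}S_3$ ($q=4$); $A_7,M_{10}$ ($q=5$) |
| $U_4(q)$, $q\geq3$ | $i>q^8$; $\ i\geq q^4(q^2+1)(q^2-q+1)/2$ | $N_1,N_2$; $L_3(4),\,2^4{:}A_6,\,A_7,\,M_{10},\,4^2.S_4$ ($q=3$) |
| $\mathrm{PSp}_4(q)$, $q\geq4$ | $i=(q^2+1)(q^4-1)$; $\ i\geq q^3(q^2+1)(q+\epsilon)/2$ | $N_1$ |
| $U_5(q)$ | $\lvert C\rvert=\frac{(q^5+1)(q^4-1)}{q+1}$; $\ \lvert C\rvert=\frac{q^4(q^5+1)}{q+1}$ | $N_1$ |
| $U_6(2)$, $U_7(2)$ | $\lvert C\rvert=693$, $2709$ | $N_1$; $U_4(3).2<U_6(2)$ |
| $\mathrm{P\Omega}_8^+(q)$ | $\lvert C\rvert=(q^2+1)^2(q^6-1)$; $\ \lvert C\rvert=\frac{jq^6(q^4-1)(q^3+\epsilon)}{2(q-\epsilon)}$ | $N_1,N_2$; $G_2(q)$ ($q$ odd); $A_9$ ($q=2$); $\Omega_8^+(2)$ ($q=3$) |

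The two subgroups of $L_2(7)$ are parabolic in $L_3(2)$. For $L_2(8)$, (3.1) forces $G=T.3$, which is 2-transitive. The actions of $L_2(11)$, of $U_3(5)$ on the cosets of $A_7$, of $U_4(3)$ on the cosets of $L_3(4)$, and of $U_6(2)$ on the cosets of $U_4(3).2$ have rank at most 3. The following known subdegrees contradict Lemma 3.3(e); see [5, 8] for these actions.

| $(T,H_0)$ | Subdegrees |
|---|---|
| $(L_2(16),A_5)$ | $1,12,15,20,20$ |
| $(U_3(3),4^2{:}S_3)$ | $1,6,16,16,24$ |
| $(U_3(5),M_{10})$ | $1,12,72,90$ |
| $(U_4(3),2^4{:}A_6)$ | $1,30,96,120,320$ |
| $(\Omega_8^+(2),A_9)$ | $1,84,315,560$ |
| $(\mathrm{P\Omega}_8^+(3),\Omega_8^+(2))$ | $1,960,960,960,3150,22400$ |

For $(U_3(4),5^2{:}S_3)$, $(U_4(3),A_7)$ and $(U_4(3),M_{10})$, the degrees $416$, $1296$ and $4536$ are even. So $\kappa$ is an odd common divisor of $|H|$ and $i(T)-i(H_0)$. This gives $\kappa\leq15$, $105$ and $45$ respectively, contrary to $n\leq7\kappa+1$.

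For $(U_4(3),4^2.S_4)$ we have $n=8505$ and $\kappa\mid3072$, so $1536\mid\kappa$. But $\kappa$ divides $2835-i(H_0)$, and $i(H_0)<384$.

For $(U_3(3),L_2(7))$ the subdegrees of $T$ are $1,7,7,21$, so $g=4$, $k=7$ and $k_2=21$. By (2.1), $7=a+3c_2$ and $6=2a+3\mu_2$. These equations are incompatible modulo 3.

Finally, let $(T,H_0)=(\mathrm{P\Omega}_8^+(q),G_2(q))$ with $q$ odd. The subgroup $\mathrm{SL}_3^\epsilon(q)$ of $H_0$ fixes a 2-space of square discriminant pointwise. The involution $t$ negating this 2-space lies in $T$. It is not in $H_0$, since $\mathrm{SL}_3^\epsilon(q)$ has centraliser of odd order in $G_2(q)$. Lemma 3.3(b) gives $\kappa\leq24fq^3(q^3+1)$. This is too small for $n=q^6(q^4-1)^2/4$. ∎

### 3.3. Exceptional groups

**Lemma 3.9.** *Under Hypothesis 3.1, $T$ is not an exceptional group of Lie type.*

*Proof.* We use (3.1) for the groups in the first six rows of Table 2, whose maximal subgroups are given in [3, 8, 21]. For the other groups we use (3.2). Here $C$ consists of long root elements if $q$ is even, together with short root elements for $F_4(q)$. If $q$ is odd, $C$ is the smallest class of involutions. In these cases (3.2) forces $|H_0|^3>|T|$, so the list in [1] applies.

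**Table 2.** Exceptional groups ($\delta=\pm1$)

| $T$ | Count ($q$ even; $q$ odd) | Remaining non-parabolic $H_0$ |
|---|---|---|
| ${}^2B_2(q)$, $q\geq8$ | $i=(q^2+1)(q-1)$ | none |
| ${}^2G_2(q)$, $q\geq27$ | $i=q^2(q^2-q+1)$ | none |
| ${}^3D_4(q)$ | $i>q^{16}$ | none |
| ${}^2F_4(q)$, $q\geq8$ | $i>q^{13}$ | none |
| ${}^2F_4(2)'$ | $i=13455$ | $L_2(25)$ |
| $G_2(q)$, $q\geq3$ | $i>q^8$ | $\mathrm{SL}_3^\pm(q).2$; $J_2$ ($q=4$) |
| $F_4(q)$ | $\lvert C\rvert<3q^{16}$ | $B_4$, up to a graph automorphism |
| $E_6^\delta(q)$ | $\lvert C\rvert=(q^{12}-1)(q^4+1)(q^6+\delta q^3+1)$; $\ \lvert C\rvert<2q^{32}$ | $F_4,\,D_5^\delta T_1$ ($q$ odd); $F_4(2)<{}^2E_6(2)$ |
| $E_7(q)$ | $\lvert C\rvert<2q^{34}$; $\ \lvert C\rvert<q^{54}$ | $E_6^\delta T_1$ ($q$ odd) |
| $E_8(q)$ | $\lvert C\rvert<2q^{58}$; $\ \lvert C\rvert<2q^{112}$ | $A_1E_7$ ($q$ odd) |

Lemma 2.4 deals with $\mathrm{SL}_3^\pm(q).2$, and $G_2(4)$ has rank 3 on the cosets of $J_2$. For $L_2(25)$ we have $n=2304$, while $\kappa$ divides $\gcd(15600,13455-325)=130$.

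For $F_4(2)<{}^2E_6(2)$, the degree $n=23113728$ is even, and
$$|C\setminus H|=3968055-69615=8\cdot487305.$$
Thus $\kappa\leq487305$, contrary to Lemma 3.3(a).

In each remaining case we find $t\in T\setminus H$, with $t^2\in H$, that normalises a large subgroup $Y\leq H_0$. Then $\kappa\leq|G:T|\,|H_0:Y|$ by Lemma 3.3(b). Simple roots are numbered as in Bourbaki.

Suppose first that $H_0$ has maximal rank. Choose a maximal torus of the subsystem subgroup on whose characters the Frobenius map acts as $\delta q$, taking $\delta=1$ for $B_4$ and $A_1E_7$. For the root $\alpha$ in the table below, take $t$ in the finite root subgroup $\mathrm{SL}_2(q)$ or $\mathrm{SU}_2(q)$, inducing the reflection in $\alpha$. Then $t^2$ lies in the torus. The reflection does not preserve the subsystem, so $t\notin H$.

Now let $H_0=F_4(q)$, with $q$ odd. This group is the centraliser of a graph automorphism $\sigma$ that interchanges the subgroups $\mathrm{SL}_2$ for $\alpha_1$ and $\alpha_6$. In their product take $t=(h,-h)$. Here $h=1$ if $\delta=1$, and $h=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda^{q-1}=-1$ if $\delta=-1$.

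Then $t\in T$, $t^2\in H_0$ and $\sigma^t=\sigma z$, where $z=(-1,-1)$. So $t\notin H$, and $t$ normalises $C_T(\sigma,z)=\mathrm{Spin}_9(q)$.

| $T$, $H_0$ | $\alpha$ | Type of $Y$ | $\lvert H_0:Y\rvert<$ | $n>$ |
|---|---|---|---|---|
| $F_4$, $B_4$ | short, outside $B_4$ | $D_4$ | $2q^8$ | $q^{16}$ |
| $E_6^\delta$, $D_5^\delta T_1$ | $\alpha_1$ | $A_4^\delta$ | $2q^{22}$ | $q^{32}/2$ |
| $E_7$, $E_6^\delta T_1$ | $\alpha_7$ | $D_5^\delta$ | $4q^{34}$ | $q^{54}/4$ |
| $E_8$, $A_1E_7$ | $\alpha_8$ | $E_6$ | $2q^{58}$ | $q^{112}$ |
| $E_6^\delta$, $F_4$ | – | $B_4$ | $2q^{16}$ | $q^{26}/4$ |

Since $|G:T|\leq6f$, every row gives $n>7\kappa+1$, a contradiction. ∎

### 3.4. Alternating and sporadic groups

**Lemma 3.10.** *Under Hypothesis 3.1, $T$ is neither alternating nor sporadic.*

*Proof.* The multiplicity-free permutation characters of the almost simple groups with sporadic socle are listed in [4]. Every primitive one of rank 4, 6 or 8 has at least two non-trivial real constituents. This contradicts Lemma 3.3(d).

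Let $T=A_c$. All characters of $S_c$ are real, so $G\neq S_c$. For $c\leq7$, the lists in [8] and (3.1) leave actions of rank at most 3 and two others. These are $A_7$ on 35 points and $\mathrm{Aut}(A_6)$ on 36 points. Their subdegrees are $1,4,12,18$ and $1,5,10,20$, so all their suborbits are self-paired.

Now let $c\geq8$, so that $G=A_c$. The permutation character on 4-subsets is multiplicity-free with real constituents. By Lemma 3.3(d), $H$ has at most two orbits on 4-subsets. Hence $H$ is a point stabiliser or is primitive. The first possibility gives rank 2.

In the second, (3.2) for double transpositions and Bochert's bound [11, Theorem 3.3B] give
$$\tfrac12\lfloor(c+1)/2\rfloor!\leq n\leq21\binom c4+1.$$
So $c\leq16$. Among the primitive groups of these degrees, (3.1) and (3.2) leave $\mathrm{AGL}_3(2)<A_8$, $\mathrm{P\Gamma L}_2(8)<A_9$ and $M_{12}<A_{12}$. The first two actions have ranks 2 and 3. The third has subdegrees $1,440,495,1584$. Each contradicts Lemma 3.3(e). ∎

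*Proof of Theorem 1.1.* The listed digraphs are distance-transitive. For the converse, Lemma 2.1 allows us to assume that $\Gamma$ is short. If its valency is 1, it is a directed cycle.

Otherwise, Lemmas 3.2 and 3.8–3.10 show that Hypothesis 3.1 cannot hold, so $g=3$. Then $\Gamma$ is an arc-transitive tournament, and its automorphism group is 2-homogeneous but not 2-transitive. By Kantor's theorem [16], $\Gamma$ is a Paley tournament. ∎
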